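\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{times,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ad}{ad}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\s}{\mathbf{s}}
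\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\toint}{{\textstyle\oint}}

\title{The Green--Schwarz superstring as a covariant field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Green--Schwarz superstring, in any type II supergravity background, extends to a covariant field theory in the sense of Getzler. Its Batalin--Vilkovisky action is local and proper, has finitely many ghosts, and is invariant under superisometries. In flat space, we solve a quantum version of the problem in closed form. This gives a sheaf of differential graded vertex algebras whose complexes of states carry a strict action of the super-Poincar\'e algebra, and have the light-cone spectrum as their cohomology in degree zero.
\end{abstract}

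\maketitle

\section{Introduction}

A Batalin--Vilkovisky field theory is covariant, in the sense of Getzler \cite{G1,G2}, if its action $S$ extends to a solution $S_u$ of the curved Maurer--Cartan equation
\begin{equation}\label{MC}
  \half(S_u,S_u)=-u^a\tint\D_a .
\end{equation}
The variables $u^a$ have ghost number $2$, and the functionals $\tint\D_a$ generate the translations of the source. In \cite{G1}, one-dimensional AKSZ theories, the particle and the spinning particle are shown to be covariant, and the problem is raised of doing the same for the superstring. Getzler and Pohorence \cite{GP1} solved the one-dimensional model of this problem, the superparticle in flat space. In this paper, we solve it for the Green--Schwarz superstring \cite{GS,GHMNT} in an arbitrary type II background. In flat space, we also construct a quantum counterpart.

The difficulty comes from $\kappa$-symmetry. A $\kappa$-transformation shifts the odd coordinates by the Clifford product of a spinor $\kappa$ with one of the two light-like tangent vectors $\Pi_\pm$ of the string. On shell, half of the components of $\kappa$ act trivially, and they have no complement invariant under the stabilizer of that tangent vector. The usual response, worked out in flat space \cite{Kallosh,Gates,GH}, is an infinite tower of ghosts. Where $\Pi_+\cdot\Pi_-\ne0$, each tangent vector supplies a complement for the other. But this condition excludes cusps and pointlike strings, and with them the massless states. We only assume that $\Pi_+$ and $\Pi_-$ are nonzero and point to the future.

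Section 2 fixes our conventions for the variational calculus. In Section 3, we adjoin to the string a unit timelike vector $v$, which is pure gauge. It determines two vector bundles of rank $8$ on the space of fields, in which the $\kappa$-ghosts take their values. The idea of making $\kappa$-symmetry irreducible by means of pure gauge frames is due to Brink, Henneaux and Teitelboim \cite{BHT}, Nissimov, Pacheva and Solomon \cite{NPS}, and Bandos and Zheltukhin \cite{BZ}, among others. Our variant has the advantage that the values of $v$ form a contractible space, on which the Lorentz group acts with compact stabilizers.

In Section 4, we prove that the Koszul--Tate complex of this system is a resolution. In Section 5, we deduce our first main result, Theorem~\ref{main}: in every background, the superstring has a proper local Batalin--Vilkovisky action $S$, invariant under the superisometries, such that
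\begin{equation*}
  S_u=S+u^0\tint c_0^*+u^1\tint c_1^*
\end{equation*}
solves \eqref{MC}. Here $c_a^*$ are the antifields of the diffeomorphism ghosts. The theorem applies in particular to the string in $AdS_5\times S^5$ \cite{MT}. The last step of the proof is homological perturbation theory, following Fisch and Henneaux \cite{FH,Henneaux}, with the filtration used by Felder and Kazhdan \cite{FK}.

Sections 6 and 7 concern the quantum theory in flat space. A null vector $n$ determines a gauge, the semi-light-cone gauge, in which one chiral half of the string is described by ten free currents $J$ and a spinor $\sigma$ with eight components. No such gauge is covariant. We therefore work with differential forms on the space of all of these gauges, which take over the role played by forms on simplices in \cite{G1,GP2}. Let $Q$ be the BRST operator in a fixed gauge, and let $\M$ and $\toint q$ be its Lorentz and supersymmetry generators. Our second main result, Theorems \ref{local}, \ref{global} and \ref{spectrum}, is that
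\begin{equation}\label{s}
  \s=d+Q+\M(\omega)+\toint q(\lambda)
  +\frac12\oint\frac{b\;n\cdot\Gamma(\lambda-\omega\sigma,\lambda-\omega\sigma)}{n\cdot J}
\end{equation}
is a differential. Here $\omega$ and $\lambda$ are the invariant one-forms dual to the Lorentz transformations and the supersymmetries, $\Gamma$ is the pairing of two spinors to a vector, and $b$ is the antighost. The super-Poincar\'e algebra acts strictly, by moving the gauge. The analogue of \eqref{MC} holds, and the cohomology in degree $0$ is the light-cone spectrum.

The closest earlier work on the quantum theory is that of Berkovits and Marchioro \cite{BM} and Kazama and Yokoi \cite{KY}. The operators $Q$, $\M$ and $q$ are theirs, as is the closure of the symmetry algebra up to $Q$-exact terms. This is the part of the equation $\s^2=0$ of form degree at most two, which we reprove in our conventions. What we add is that the homotopies assemble into the perfect square in \eqref{s}, that all higher coherence conditions hold with no further terms, and the resulting global complex and its cohomology. The relation between \eqref{s} and the classical string is given by Proposition~\ref{classical}. We do not treat scattering amplitudes, or quantization in curved backgrounds.

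\section{Formal variational calculus and covariant field theories in two dimensions}

Let $N$ be a smooth supermanifold, let $R$ be a super vector bundle over $N$ with a connection, and let $M=R[1]$. The fibre coordinates of $M$ have ghost number $1$, and are called ghosts. We write $\xi^*$ for the antifield of a coordinate $\xi$. The connection identifies the shifted cotangent bundle of $M$ with the vector bundle
\begin{equation*}
  T^*[-1]N\oplus R[1]\oplus R^*[-2]\longrightarrow N .
\end{equation*}

Consider the jets of maps from $\R^2$ to this space, with total derivatives $\p_0$ and $\p_1$. Let $\A_k$ be the sheaf on $N$ of functions of these jets which are locally of finite order, smooth in the jets of $N$, polynomial in the other variables, and homogeneous of degree $k$ in the jets of the ghosts. We allow no explicit dependence on the point of $\R^2$. Let $\F_k$ be the quotient sheaf $\A_k/(\p_0\A_k+\p_1\A_k)$. In each ghost number, we set
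\begin{equation*}
  \A=\prod_{k\ge0}\A_k,\qquad \F=\prod_{k\ge0}\F_k ,
\end{equation*}
and we denote the projection by $\tint$. An element of $\A_k$ of ghost number $j$ is said to have antifield number $k-j$.

The sheaf $\F$ carries the Batalin--Vilkovisky antibracket, and
\begin{equation}\label{filtration}
  (\F_{\ge k},\F_{\ge l})\subset\F_{\ge k+l-1} .
\end{equation}
An evolutionary vector field $\rho$ on the jets of $M$ has a Hamiltonian $\Ham(\rho)$ linear in the antifields. We choose signs so that $(\Ham(\rho),-)$ extends $\rho$. Then $(\Ham(\rho),\Ham(\rho'))=\Ham([\rho,\rho'])$. The functionals $\tint\D_a=\Ham(\p_a)$ are central.

\begin{definition}
A covariant field theory is an even global section $S_u$ of $\F[[u^0,u^1]]$, of ghost number $0$, which satisfies \eqref{MC}.
\end{definition}

This is the definition of \cite[Section 3]{G2}. For any cover of $N$, such a section gives an element of the Thom--Whitney totalization which is constant along the simplices. It is therefore also a global covariant field theory in the sense of \cite[Definition 6.1]{GP1}.

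\section{The superstring in a curved background}

A background is a supermanifold $\MM$ of dimension $10|32$, together with a principal $\Spin(1,9)$-bundle $\Fr$ with connection $\nabla$, a closed three-form $H$, and an isomorphism
\begin{equation*}
  (E,\psi_+,\psi_-):T\MM\longrightarrow\VV\oplus\Sigma_+\oplus\Sigma_- .
\end{equation*}
Here $\VV$ is associated to the vector representation, and the odd bundles $\Sigma_\pm$ to half-spin representations. Let $\gamma:\Sigma_\pm\otimes\Sigma_\pm\to\VV$ be the invariant pairing. We require that for every variation $\eps$ along $\Sigma_\pm$,
\begin{equation}\label{constraints}
  \iota_\eps\nabla E=\gamma(\eps,\psi_\pm),\qquad
  \iota_\eps H=\mp E\cdot\gamma(\eps,\psi_\pm) .
\end{equation}
These equations hold for every solution of type IIA or IIB supergravity. They are the constraints imposed by $\kappa$-symmetry, and also hold for solutions of generalized supergravity: see Tseytlin and Wulff \cite[(2.8), (2.16), (3.14)]{TW}.

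A vector $\ell$ defines a map $\hat\ell:\Sigma_\pm\to\Sigma_\pm^*$ by $\langle\hat\ell\eps,\eps'\rangle=\ell\cdot\gamma(\eps,\eps')$. We also write $\hat\ell$ for Clifford multiplication in the opposite direction, normalized so that $\hat\ell^2=\ell\cdot\ell$.

By a group of superisometries, we mean a Lie supergroup $G$ of automorphisms of all of these data such that $\Fr\to\Fr/G$ is a principal $G$-bundle. Examples are the trivial group, the super-Poincar\'e group of flat space, and $PSU(2,2|4)$ acting on $AdS_5\times S^5$.

The fields of the superstring are a map $Z:\R^2\to\MM$ and a conformal structure on $\R^2$. We describe the latter by its null directions
\begin{equation*}
  \p_\pm=\p_0+\mu_\pm\p_1,\qquad\Delta=\mu_+-\mu_->0 .
\end{equation*}
Let $E_a=E(\p_aZ)$ and $\Pi_\pm=E(\p_\pm Z)$, and let $B$ be a local primitive of $H$. The Green--Schwarz Lagrangian is
\begin{equation*}
  L_{GS}=\Delta^{-1}\,\Pi_+\cdot\Pi_-+B(\p_0Z,\p_1Z) .
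\end{equation*}

\begin{lemma}\label{variation}
Modulo total derivatives, the variations of $L_{GS}$ along $\eps\in\Sigma_\pm$ and along $\mu$ are
\begin{equation*}
  2\Delta^{-1}\langle\hat\Pi_\pm\eps,\psi_\pm(\p_\mp Z)\rangle
  \qquad\text{and}\qquad
  \Delta^{-2}\bigl(\Pi_+^2\,\delta\mu_--\Pi_-^2\,\delta\mu_+\bigr) .
\end{equation*}
\end{lemma}
\begin{proof}
Let $r$ be the pullback by $Z$ of $\gamma(\eps,\psi_\pm)$. By \eqref{constraints}, the first term of $L_{GS}$ varies by $\Delta^{-1}(\Pi_-\cdot r(\p_+)+\Pi_+\cdot r(\p_-))$, and the second by
\begin{equation*}
  \mp\bigl(E_0\cdot r(\p_1)-E_1\cdot r(\p_0)\bigr)
  =\mp\Delta^{-1}\bigl(\Pi_-\cdot r(\p_+)-\Pi_+\cdot r(\p_-)\bigr) .
\end{equation*}
The formula for $\mu$ follows from $\delta\Pi_\pm=\delta\mu_\pm\,\Delta^{-1}(\Pi_+-\Pi_-)$.
\end{proof}

Let $N$ be the supermanifold of tuples $(Z,v,p_+,p_-,\mu_+,\mu_-)$, where $\mu_+>\mu_-$, the vector $v\in\VV_Z$ is a future unit timelike vector, and the vectors $p_\pm\in\VV_Z$ have positive component along $v$ and nonzero component orthogonal to $v$. Every future null vector satisfies the last two conditions. We use the first-order form of the Lagrangian,
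\begin{equation*}
  L=\Delta^{-1}(p_+\cdot\Pi_-+p_-\cdot\Pi_+-p_+\cdot p_-)+B(\p_0Z,\p_1Z)
  =L_{GS}-\zeta_+\cdot\zeta_- ,
\end{equation*}
where $\zeta_\pm=\Delta^{-1/2}(p_\pm-\Pi_\pm)$. Thus $p_\pm$ are auxiliary fields, and $v$ does not appear. The functional $\tint L$ does not depend on the choice of $B$, so it is globally defined and $G$-invariant.

Let $w_\pm$ be the unit vector in the direction of the component of $p_\pm$ orthogonal to $v$. The vector $n_\pm=v-w_\pm$ is null, and $n_\pm\cdot p_\pm\ne0$. We obtain bundles of rank $0|8$ over $N$,
\begin{equation*}
  R_\pm=\ker\hat n_\pm\subset\Sigma_\pm^*,\qquad C_\pm=\ker\hat n_\pm\subset\Sigma_\pm .
\end{equation*}

\begin{lemma}\label{clifford}
If $\ell\cdot n_\pm$ is invertible, then $\hat\ell$ is injective on $R_\pm$, we have $\Sigma_\pm=C_\pm\oplus\hat\ell R_\pm$, and the form $\langle\hat\ell\eps,\eps'\rangle$ is nondegenerate on $C_\pm$.
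\end{lemma}
\begin{proof}
We omit the subscripts. By the relation $\hat n\hat\ell+\hat\ell\hat n=2n\cdot\ell$, the operator $\hat n\hat\ell$ is invertible on $R$ and on $C$. Its invertibility on $R$ gives the first two assertions. If $\eps\in C$ and $\hat\ell\eps$ annihilates $C=\hat n\Sigma^*$, then $\hat n\hat\ell\eps=0$, and so $\eps=0$.
\end{proof}

The bundle of ghosts is
\begin{equation*}
  R=\R^2\oplus v^\perp\oplus R_+\oplus R_- ,
\end{equation*}
with fibre coordinates $c^a$, $\nu$, $\kappa_+$ and $\kappa_-$ on $M=R[1]$. The kernel of Clifford multiplication by $v+w_\pm$ is a complement to $R_\pm$. Projecting $\nabla$, and taking the trivial connection on $\R^2$, we obtain a $G$-invariant connection on $R$.

Define an odd evolutionary vector field by $\rho\xi=c^a\p_a\xi+\rho'\xi$ for every coordinate $\xi$ of $M$, where
\begin{align*}
  \rho'Z&=\hat\Pi_+\kappa_++\hat\Pi_-\kappa_- ,&
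  \rho'\mu_\pm&=\mu_\pm\p_\pm c^0-\p_\pm c^1\pm2\Delta\langle\kappa_\mp,\psi_\mp(\p_\pm Z)\rangle ,\\
  \rho'v&=\nu ,&
  \rho'\zeta_\pm&=\half(\p_ac^a\pm\Delta\,\p_1c^0)\,\zeta_\pm ,
\end{align*}
and $\rho'$ vanishes on the ghosts. In the definition of $\rho'$, variations of sections of vector bundles are covariant. Let $I\subset\A$ be the closed ideal generated by the jets of $\nu$ and $\kappa_\pm$. Let $\iota_a$ be the derivative with respect to the undifferentiated ghost $c^a$. It commutes with the total derivatives, and we normalize $c_a^*$ so that $(\tint c_a^*,-)=-\iota_a$.

\begin{lemma}\label{rho}
The vector field $\rho$ is $G$-invariant, annihilates $\tint L$, and satisfies $[\iota_a,\rho]=\p_a$. It takes $\nu$ and $\kappa_\pm$ into $I$, and $\rho^2$ takes every coordinate of $M$ into $I$.
\end{lemma}
\begin{proof}
Diffeomorphisms of $\R^2$ act on the maps $Z$ and $v$, on the line fields spanned by $\p_\pm$, and on $p_\pm$, regarded as $\VV$-valued linear forms on these lines. They preserve $\tint L$. Modulo $I$, the vector field $\rho$ is the Chevalley--Eilenberg differential of this action, so its square vanishes modulo $I$. The terms of $\rho\tint L$ containing $\kappa_\pm$ cancel by Lemma~\ref{variation}, because $\hat\Pi_\pm^2=\Pi_\pm^2$. There are no terms containing $\nu$. The other assertions are visible in the formulas.
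\end{proof}

\section{The Koszul--Tate complex of the superstring}

Let
\begin{equation*}
  S_1=\tint L+\Ham(\rho) .
\end{equation*}
The Koszul--Tate differential $\delta$ is the part of the Hamiltonian vector field of $S_1$ which preserves each $\A_k$. It vanishes on the fields and the ghosts. Up to sign, it takes the antifields of $N$ to the Euler--Lagrange expressions of $L$, and the antifields of the ghosts to the Noether identities. Thus $\delta^2=0$, and $\delta$ lowers the antifield number by one. If $S\in S_1+\F_{\ge2}$ has ghost number $0$, then
\begin{equation}\label{leading}
  (S,X)\in\delta X+\F_{\ge k+1}\qquad\text{for }X\in\F_{\ge k} .
\end{equation}
A solution of the master equation is called proper if its Koszul--Tate complex has the following property.

\begin{proposition}\label{KT}
The complex of sheaves $(\A_0,\delta)$ is exact in positive antifield number.
\end{proposition}
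\begin{proof}
We work over a small open subset $U$ of $N$, on which all of our bundles are trivial and some component of each of $p_\pm$ has constant sign. Let $U'$ be the space obtained by adjoining the coordinates $\Pi_\pm$ to $U$. Let $W\subset U'$ be the open set on which $n_\pm\cdot\Pi_\pm\ne0$ and the chosen components of $\Pi_\pm$ have the same signs as those of $p_\pm$. It contains the closed subset $\zeta_+=\zeta_-=0$.

Choose a function $\beta$ supported in $W$ and equal to $1$ near this subset. Then $1-\beta$ lies in the ideal generated by $\zeta_\pm$. These are Euler--Lagrange expressions, so $1-\beta$ is a boundary, and every cycle $x$ is homologous to $\beta x$. If $x=\delta x'$ over $W$, then $\beta x=\delta(\beta x')$. It therefore suffices to prove exactness over $W$. We do this by two triangular changes of variables, using $\zeta_\pm$ as fields in place of $p_\pm$.

\emph{The fields.} Write $\psi_a=(\psi_+,\psi_-)(\p_aZ)$. The differences $\p_0E_1-\p_1E_0$ and $\p_0\psi_1-\p_1\psi_0$ are functions of the first jet of $Z$. Hence the following list is a system of coordinates on the jet space:
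\begin{enumerate}
\item $Z$, all of the jets of $v$, $\zeta_\pm$ and $\mu_\pm$, and $\p_1^k\psi_1$;
\item $\p_1^k\Pi_\pm$;
\item for $j=0,1,\dots$ in turn, first $\p_0^j\p_1^k\psi_0$, and then $\p_0^{j+1}\p_1^kE_0$.
\end{enumerate}
Each family is ordered by increasing $k\ge0$.

The Euler--Lagrange expression of $\zeta_\pm$ is $-\zeta_\mp$. That of $\mu_\mp$ is $\pm\Delta^{-2}\Pi_\pm^2$. Together with its $\p_1$-derivatives, it may replace the chosen component of $\p_1^k\Pi_\pm$ in the list.

Let $\mathcal{E}_C$ and $\mathcal{E}_\VV$ be the Euler--Lagrange expressions for variations of $Z$ along $C_+\oplus C_-$ and along $\VV$. By Lemmas \ref{variation} and \ref{clifford}, $\mathcal{E}_C$ is an affine function of the component of $\psi_0$ in $C_+\oplus C_-$, with invertible coefficient. From the formula for $L_{GS}$,
\begin{equation*}
  \mathcal{E}_\VV=-2\Delta^{-1}\p_0E_0+\cdots ,
\end{equation*}
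where the omitted terms depend only on $\p_1E_0$, $\p_1E_1$ and the first jets of $Z$ and $\mu_\pm$. It follows that $\p_0^j\p_1^k\mathcal{E}_C$ may replace sixteen components of $\p_0^j\p_1^k\psi_0$, and that $\p_0^j\p_1^k\mathcal{E}_\VV$ may replace $\p_0^{j+1}\p_1^kE_0$. Indeed, each depends on the coordinates it replaces through an invertible matrix, and otherwise only on earlier coordinates and on components which are not being replaced.

Decompose the antifield of $Z$ into components $Z^*_\VV$, $Z^*_C$ and $Z^*_R$, corresponding to the summands $\VV$, $C_\pm$ and $\hat\Pi_\pm R_\pm$ of $T\MM$. We have shown that $\delta$ takes the generators
\begin{equation}\label{first}
  \p_0^j\p_1^k\zeta^*_\pm,\qquad\p_0^j\p_1^kZ^*_\VV,\qquad\p_0^j\p_1^kZ^*_C,\qquad\p_1^k\mu^*_\pm
\end{equation}
to distinct members of a coordinate system.

\emph{The antifields.} The remaining generators of antifield number $1$ are the jets of $v^*$, $Z_R^*$ and $\p_0\mu_\pm^*$. Up to overall signs, we have
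\begin{align*}
  \delta\nu^*&=v^* ,& \delta c_0^*&=\mu_+\p_0\mu_+^*+\mu_-\p_0\mu_-^*+\cdots ,\\
  \delta\kappa^*&=Z^*_R+\cdots ,& \delta c_1^*&=\p_0\mu_+^*+\p_0\mu_-^*+\cdots .
\end{align*}
The terms omitted from $\delta\kappa^*$ are multiples of $\mu^*_\pm$. Those omitted from $\delta c_a^*$ are multiples of $Z^*$, $v^*$, $\mu_\pm^*$, $\p_1\mu_\pm^*$ and the jets of $\zeta^*_\pm$. The coefficients of $\p_0\mu_\pm^*$ form a matrix of determinant $\Delta$.

Order the generators by taking first \eqref{first} and the jets of $v^*$, and then, for $j=0,1,\dots$ in turn, $\p_0^j\p_1^kZ_R^*$ followed by $\p_0^{j+1}\p_1^k\mu_\pm^*$. In this order, the replacement of the jets of $v^*$, $Z_R^*$ and $\p_0\mu_\pm^*$ by the jets of $\delta\nu^*$, $\delta\kappa^*$ and $\delta c^*_a$ is triangular and invertible.

In the new variables, the complex is the tensor product of the Koszul complex of a set of coordinate functions with the free graded commutative algebra on a contractible complex. Each element involves finitely many variables, so the result follows from the exactness of finite Koszul complexes.
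\end{proof}

Let $\JJ_k\subset\A_k$ be the subsheaf of elements of $I$ annihilated by $\iota_0$ and $\iota_1$.

\begin{corollary}\label{invariant}
A $G$-invariant cycle in $\JJ_k(N)$ of positive antifield number is the boundary of a $G$-invariant element of $\JJ_k(N)$.
\end{corollary}
\begin{proof}
Locally, $\JJ_k$ is a direct sum of copies of $\A_0$, indexed by monomials in the jets of the ghosts. Since $\delta$ is linear over functions on $N$, Proposition~\ref{KT} and a partition of unity give a global primitive $x$.

Let $\tilde N\to N$ be the principal $\Spin(9)$-bundle of frames whose timelike leg is $v$. It is the product of $\Fr$ with a manifold, so $\tilde N\to\tilde N/G$ is a principal $G$-bundle. Pull $x$ back to $\tilde N$. Over a local trivialization $G\times U$, replace it by the invariant section which agrees with it over $1\times U$. This is again a primitive, since $\delta$ is equivariant and linear over functions. Patch these primitives by a partition of unity on $\tilde N/G$, and average over $\Spin(9)$. The result descends to $N$.
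\end{proof}

\section{The superstring as a covariant field theory}

Let $\II_k$ be the space of global sections of $\F_{\ge k}$ which are locally represented by elements of $I$.

\begin{theorem}\label{main}
Let $\MM$ be a background, and let $G$ be a group of superisometries. There is a $G$-invariant proper solution $S\in S_1+\II_2$ of the classical master equation such that
\begin{equation*}
  S_u=S+u^a\tint c_a^*
\end{equation*}
is a covariant field theory. Any two such solutions are related by a $G$-invariant canonical transformation fixing $\tint c_a^*$.
\end{theorem}

Setting the antifields to zero in $S$ gives back $\tint L$. To prove the theorem, we first pass from densities to functionals. The device of taking a variational derivative with respect to a ghost is due to Henneaux \cite{Henneaux}. We apply it only to $\nu$ and $\kappa_\pm$, so that it commutes with $\iota_a$.

\begin{lemma}\label{functional}
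Let $X\in\II_k$ be a $G$-invariant section of $\F_k$, of positive antifield number, with $\delta X=0$ and $\iota_aX=0$. Then $X=\delta\tint x$ for a $G$-invariant element $x\in\JJ_k(N)$.
\end{lemma}
\begin{proof}
Write $X=\sum_{r\ge1}X_r$, where $X_r$ has degree $r$ in the jets of $\nu$ and $\kappa_\pm$. The density
\begin{equation*}
  x'=\sum_{r\ge1}\frac1r\Bigl(\nu\,\frac{\delta X_r}{\delta\nu}
  +\kappa_+\frac{\delta X_r}{\delta\kappa_+}+\kappa_-\frac{\delta X_r}{\delta\kappa_-}\Bigr)
\end{equation*}
is globally defined and $G$-invariant. By Euler's formula and integration by parts, $\tint x'=X$. The evolutionary vector fields $\delta$ and $\iota_a$ neither act on $\nu$ and $\kappa_\pm$ nor depend on them, so they commute with the operation $X\mapsto x'$. Hence $x'$ is a cycle in $\JJ_k(N)$, and Corollary~\ref{invariant} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
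We construct $G$-invariant even elements $S_k\in S_1+\II_2$ of ghost number $0$ such that
\begin{equation}\label{induction}
  \iota_aS_k=\tint\D_a,\qquad\Theta_k=\half(S_k,S_k)\in\II_{k+1} .
\end{equation}
For $k=1$, this follows from Lemma~\ref{rho}, since $\iota_aS_1=\Ham([\iota_a,\rho])$ and $\Theta_1=\Ham(\rho^2)$.

Given $S_k$, let $X$ be the component of $\Theta_k$ in $\F_{k+1}$. It has ghost number $1$, hence antifield number $k>0$. The Jacobi identity gives $(S_k,\Theta_k)=0$, so $\delta X=0$ by \eqref{leading}. Since $\tint\D_a$ is central, we have $\iota_a\Theta_k=(\tint\D_a,S_k)=0$, and so $\iota_aX=0$. Let $x$ be the element provided by Lemma~\ref{functional}, and set
\begin{equation*}
  S_{k+1}=S_k-\tint x .
\end{equation*}
The first equation of \eqref{induction} persists, and
\begin{equation*}
  \Theta_{k+1}=\Theta_k-(S_k,\tint x)+\half(\tint x,\tint x)
\end{equation*}
lies in $\F_{\ge k+2}$, by \eqref{filtration} and \eqref{leading}. The Hamiltonian vector fields of $S_1$ and of the elements of $\II_2$ take $\nu$ and $\kappa_\pm$ into $I$, and hence preserve $I$. Thus $\Theta_{k+1}\in\II_{k+2}$, which completes the induction.

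The limit $S$ satisfies $(S,S)=0$ and $\iota_aS=\tint\D_a$. It is proper by Proposition~\ref{KT}. The functionals $\tint c_a^*$ commute with each other, so
\begin{equation*}
  \half(S_u,S_u)=u^a(\tint c_a^*,S)=-u^a\tint\D_a .
\end{equation*}

Let $S'$ be a second solution, and suppose that $S-S'\in\II_k$, where $k\ge2$. The leading component of $S-S'$ has antifield number $k$, and is annihilated by $\delta$ and $\iota_a$. Write it as $\delta\tint x$, by Lemma~\ref{functional}. The canonical transformation $\exp(\ad\tint x)$ converges by \eqref{filtration} and fixes $\tint c_a^*$. It takes $S$ to a solution which agrees with $S'$ modulo $\II_{k+1}$. The infinite composition of these transformations converges, and takes $S$ to $S'$.
\end{proof}

\begin{remark}
The field $v$ is only needed for invariance. If $G$ is trivial, we may take $v$ to be a fixed timelike section of $\VV$ and omit $\nu$. The same proof then gives a covariant field theory whose only ghosts are $c^a$ and the sixteen components of $\kappa_\pm$.
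\end{remark}

\section{The quantum superstring in flat space: local case}

From now on, we work over $\C$. Choose a basis $n,\bar n,e_1,\dots,e_8$ of $\C^{10}$ in which the only nonzero products are $n\cdot\bar n=1$ and $e_i\cdot e_i=1$. For a vector $J$, we write
\begin{equation*}
  f=n\cdot J,\qquad\bar f=\bar n\cdot J,\qquad J_i=e_i\cdot J,\qquad h=f^{-1} .
\end{equation*}
The half-spin representation is a sum $\Sigma=\Sigma'\oplus\Sigma''$ of the two half-spin representations of $\Spin(8)$, with $\Sigma'=\ker\hat n$. Let $\tau_i:\Sigma'\to\Sigma''$ be the Clifford matrices, so that $\tau_i^T\tau_j=\delta_{ij}+\tau_{ij}$, with $\tau_{ij}$ skew in $i$ and $j$. We normalize the invariant symmetric pairing $\Gamma:\Sigma\otimes\Sigma\to\C^{10}$ by
\begin{equation}\label{Gamma}
  J\cdot\Gamma(\lambda,\lambda)=f\,s^2+J_i\,(t\cdot\tau_is)-\half\bar f\,t^2,\qquad\lambda=(s,t) .
\end{equation}
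The stabilizer of the line $\C n$ has a complement in $\mathfrak{so}(10)$ spanned by commuting elements $m_i$, which act by
\begin{equation*}
  m_if=J_i,\qquad m_iJ_j=-\delta_{ij}\bar f,\qquad m_i\bar f=0,\qquad m_i(s,t)=(0,\tau_is) .
\end{equation*}
Given an odd field $\chi$ with values in $\Sigma'$, let $\sigma=h^{1/2}\chi$, and set
\begin{gather*}
  T_J=f\bar f+\half J_iJ_i,\qquad T_\chi=\half\p\chi\cdot\chi,\qquad K_{ij}=\tfrac14\chi\cdot\tau_{ij}\chi,\\
  q(\lambda)=J\cdot\Gamma(\lambda,\sigma)=f^{1/2}\,s\cdot\chi+\half h^{1/2}J_i\,(t\cdot\tau_i\chi) .
\end{gather*}

We first explain how these expressions arise from the classical string. In flat space, with coordinates $(X,\theta_+,\theta_-)$, we have
\begin{equation*}
  E=dX+\alpha^++\alpha^-,\qquad B=-dX\cdot(\alpha^+-\alpha^-)+\alpha^+\cdot\alpha^-,\qquad
  \alpha^\pm=-8^{-1/2}\,\Gamma(\theta_\pm,d\theta_\pm) .
\end{equation*}
The kinetic term of $L_{GS}$ is the critical value in $p$ of
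\begin{equation*}
  p\cdot E_0+\tfrac14\mu_-(p+E_1)^2-\tfrac14\mu_+(p-E_1)^2 .
\end{equation*}
Substituting $p=P+\alpha_1^+-\alpha_1^-$, the Lagrangian becomes $P\cdot\p_0X+L_++L_-$, where
\begin{equation*}
  L_\pm=\alpha_0^\pm\cdot(P\pm\p_1X\pm\alpha^\pm_1)\pm\tfrac14\mu_\mp(P\pm\p_1X\pm2\alpha_1^\pm)^2 .
\end{equation*}
The two chiral halves thus separate, and we treat the first. Let $J=(P+\p_1X)/\sqrt2$, $\theta=\theta_+$ and $\p=\p_1$.

\begin{proposition}\label{classical}
Let $g=\exp(y^im_i)$, where $y^i$ depends only on time. Impose the gauge $\theta=g\sigma$, and take the components of $J$ in the basis $(gn,g\bar n,ge_i)$. Then
\begin{equation*}
  L_+=-\half\chi\cdot\p_0\chi+\mu_-(T_J+T_\chi)+\p_0y^i\,hK_{ij}J_j ,
\end{equation*}
and the Noether supercharges restrict to $\tint q(\lambda)$.
\end{proposition}
\begin{proof}
We have
\begin{equation*}
  L_+=-\half J\cdot\Gamma(\theta,\p_0\theta)+\tfrac18\Gamma(\theta,\p_0\theta)\cdot\Gamma(\theta,\p\theta)
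  +\half\mu_-\bigl(J-\half\Gamma(\theta,\p\theta)\bigr)^2 .
\end{equation*}
The vector $\Gamma(\theta,\p\theta)=(\sigma\cdot\p\sigma)\,gn$ is null, and is orthogonal to $\Gamma(\theta,\lambda)$ for every $\lambda$. This disposes of the quartic terms. The others are evaluated using \eqref{Gamma} and $g^{-1}\p_0\theta=(\p_0\sigma,\p_0y^i\tau_i\sigma)$. The supercharge density is $J\cdot\Gamma(g\lambda,\theta)$ plus a multiple of $\Gamma(g\lambda,\theta)\cdot\Gamma(\theta,\p\theta)$, and the latter vanishes for the same reason.
\end{proof}

Thus $J$ and $\chi$ are free fields, and $-\tint hK_{ij}J_j$ is the Hamiltonian which carries one gauge to the next. We quantize them, and adjoin fermionic ghosts, with the operator products
\begin{equation*}
  (\ell\cdot J)(z)\,(\ell'\cdot J)(w)\sim\frac{\ell\cdot\ell'}{(z-w)^2},\qquad
  \chi^a(z)\chi^b(w)\sim\frac{\delta^{ab}}{z-w},\qquad b(z)c(w)\sim\frac1{z-w} .
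\end{equation*}
We identify the resulting vertex algebra with the space of differential polynomials in the free fields. \emph{All products below are products of polynomials}, that is, fully normally ordered products. Operator products are computed by Wick's theorem.

Since $f$ has no contraction with itself, Wick's theorem still gives finite sums after we adjoin $f^{\pm1/2}$, and the order of the poles is bounded independently of the powers of $f$. The coefficients are polynomials in the exponents of $f$. The axioms of a vertex algebra hold when these exponents are natural numbers, and hence in general. Let $V$ be the subalgebra fixed by the involution which changes the signs of $f^{1/2}$ and $\chi$.

We write $\toint A$ for the class of $A$ in $V/\p V$, and $\equiv$ for equality modulo $\p V$. The quotient is a Lie superalgebra, with bracket
\begin{equation*}
  [\toint A,\toint A']=\toint\operatorname{Res}_{z=w}A(z)A'(w) .
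\end{equation*}
It acts on $V$ by derivations. So do the elements $m_i$, extended by zero on $\chi$, $b$ and $c$. Let $\mathfrak{L}$ be the semidirect product of $V/\p V$ with their span.

Write $\phi'=\p f/f$ and $\phi''=\p\phi'$. The field $T_0=T_J+T_\chi$ is a Virasoro field of central charge $14$, and
\begin{equation*}
  T_0(z)\phi''(w)+\phi''(z)T_0(w)\sim\frac{12}{(z-w)^4}+\frac{2\phi''(w)}{(z-w)^2}+\frac{\p\phi''(w)}{z-w} .
\end{equation*}
It follows, as in \cite{BM}, that $T=T_0+\half\phi''$ is a Virasoro field of central charge $26$. Therefore
\begin{equation*}
  Q=\toint(cT+bc\,\p c)
\end{equation*}
satisfies $[Q,Q]=0$. The term $\phi''$ has no contraction with expressions which do not contain $\bar f$. Define
\begin{equation*}
  \M_i=m_i+\toint A_i,\qquad A_i=h\,(-K_{ij}J_j+\half\p J_i) .
\end{equation*}

Let $\eta^i$ be odd variables, and let $\lambda=(s,t)$ be even variables, all of degree $1$. Write $\tau_\eta=\eta^i\tau_i$. We give the algebra that they generate the differential $d\eta^i=0$, $ds=0$, $dt=-\tau_\eta s$. Set
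\begin{equation*}
  \varpi=t-\tau_\eta\sigma,\qquad\B=-\tfrac14\toint b\,h\,\varpi^2 .
\end{equation*}

\begin{theorem}\label{local}
The element $\QQ=Q+\eta^i\M_i+\toint q(\lambda)+\B$ of $\C[\eta,\lambda]\otimes\mathfrak{L}$ satisfies
\begin{equation*}
  d\QQ+\half[\QQ,\QQ]=\half\,\Gamma(\lambda,\lambda)\cdot\toint J .
\end{equation*}
\end{theorem}

The proof rests on two lemmas. We give $f$ weight $1$ and $\chi$ weight $\half$.

\begin{lemma}\label{exact}
Let $O\in V$ be a function of the undifferentiated fields $f$ and $\chi$, of weight $-1$. Then $[Q,\toint bO]$ equals
\begin{equation*}
  \LL(O)=\oint\Bigl(TO+\half\p^2f\,\frac{\p O}{\p f}+\tfrac34\p^2\chi^a\frac{\p O}{\p\chi^a}\Bigr) .
\end{equation*}
\end{lemma}
\begin{proof}
There are no double contractions between $T$ and $O$, so $O$ is primary and $QO=c\,\p O-\p c\,O$. We also have $Qb=T-\p b\,c-2b\,\p c$. Hence
\begin{equation*}
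  Q(bO)=\operatorname{Res}_{z=w}\frac{T(z)O(w)}{z-w}-\p(bcO) .
\end{equation*}
The single contractions with $T(z)$ replace $f$ by $f(z)/(z-w)^2$, and $\chi$ by $\half\chi(z)/(z-w)^2+\half\p\chi(z)/(z-w)$. Taking the residue gives the formula.
\end{proof}

Since $\p^2f=(\phi''+\phi'^2)f$, we obtain in particular
\begin{align}
  \LL(h)&=\toint h\,(T_0-\half\phi'^2) ,\label{L1}\\
  \LL(h^2K_{ij})&=\toint h^2\bigl((T_0-\half\phi''-\phi'^2)K_{ij}+\tfrac38\p^2\chi\cdot\tau_{ij}\chi\bigr) .\label{L2}
\end{align}

\begin{lemma}[cf.\ \cite{BM,KY}]\label{brackets}
The elements $\M_i$ and $\toint q(\lambda)$ commute with $Q$, and
\begin{align}
  [\M_i,\M_j]&=-2\,\LL(h^2K_{ij}) ,\label{MM}\\
  [\M_i,\toint q(\lambda)]&=\toint q(m_i\lambda)-\half\LL(h\,t\cdot\tau_i\sigma) ,\label{Mq}\\
  [\toint q(\lambda),\toint q(\lambda)]&=\Gamma(\lambda,\lambda)\cdot\toint J+\half t^2\,\LL(h) .\label{qq}
\end{align}
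\end{lemma}
\begin{proof}
The fields $q(\lambda)$ and $hK_{ij}J_j$ are primary of weight $1$, so their integrals commute with $Q$. Moreover, $Q(h\,\p J_i)\equiv\p^2c\,hJ_i$. Thus
\begin{equation*}
  [\M_i,Q]=\toint\bigl(c\,m_iT-QA_i\bigr)=\half\toint\bigl(c\,\p^2(hJ_i)-\p^2c\,hJ_i\bigr)=0 .
\end{equation*}

\emph{Proof of \eqref{MM}.} Let $i\ne j$, and abbreviate
\begin{equation*}
  \Lambda=J_jK_{ik}J_k-J_iK_{jk}J_k,\qquad\Lambda'=\half(J_i\,\p J_j-J_j\,\p J_i) .
\end{equation*}
Then
\begin{equation}\label{curl}
  m_iA_j-m_jA_i=-h^2(\Lambda+\Lambda'+2f\bar fK_{ij}) .
\end{equation}
To this we must add the residue of $A_i(z)A_j(w)$. The contracted terms of $K_{ik}(z)K_{jl}(w)$ are
\begin{equation}\label{KK}
  \frac{\chi(z)\cdot\tau_{ik}\tau_{jl}\,\chi(w)}{4(z-w)}+\frac{\delta_{kj}\delta_{il}-\delta_{ij}\delta_{kl}}{(z-w)^2} ,
\end{equation}
and the residue of the first is $\delta_{kj}K_{il}-\delta_{ij}K_{kl}-\delta_{kl}K_{ij}+\delta_{il}K_{kj}$. Using $\sum_k\tau_{ik}\tau_{jk}=-6\tau_{ij}$, we list the contributions according to the contractions made:
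\begin{align*}
  &\text{one $\chi\chi$:}&&h^2(\Lambda-J_kJ_kK_{ij}) ,\\
  &\text{two $\chi\chi$:}&&\p(hJ_j)\,hJ_i\equiv h^2\Lambda' ,\\
  &\text{$JJ$:}&&\p(hK_{ik})\,hK_{jk}\equiv\half h^2[K,\p K]_{ij} ,\\
  &\text{$JJ$ and one $\chi\chi$:}&&-\tfrac34\p^2(h\chi)\cdot\tau_{ij}\,h\chi
     \equiv-\tfrac34h^2\,\p^2\chi\cdot\tau_{ij}\chi+3(\p h)^2K_{ij} ,\\
  &\text{$J\,\p J$:}&&-\half\p^2(hK_{ij})\,h-\half\p^2h\;hK_{ij}\equiv-h\,\p^2h\,K_{ij} .
\end{align*}
All other contributions are proportional to $\delta_{ij}$.

In the third line, $K$ is regarded as an element of $\mathfrak{so}(8)$. Its image $\frac14K_{ij}\tau_{ij}$ in the faithful representation $\Sigma'$ is the matrix $\chi^a\chi^b$, because the matrices $\tau_{ij}$, $i<j$, form an orthogonal basis of the skew matrices, of square norm $8$. The commutator of this matrix with its derivative is $2(\chi\cdot\p\chi)\chi^a\chi^b$. Hence the third line equals $-2h^2T_\chi K_{ij}$.

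We also have $3(\p h)^2-h\,\p^2h=(\phi''+2\phi'^2)h^2$. Adding \eqref{curl} to the five lines, we obtain
\begin{equation*}
  h^2\bigl((-2T_0+\phi''+2\phi'^2)K_{ij}-\tfrac34\p^2\chi\cdot\tau_{ij}\chi\bigr) .
\end{equation*}
By \eqref{L2}, this proves \eqref{MM}.

\emph{Proof of \eqref{Mq}.} We have $K_{ij}(z)\,(s\cdot\chi)(w)\sim\half\chi\cdot\tau_{ij}s/(z-w)$. Therefore
\begin{equation*}
  \M_i\,q(s,0)=\half h^{1/2}J_j\,\chi\cdot(\delta_{ij}-\tau_{ij})s=q(0,\tau_is) ,
\end{equation*}
which is the case $t=0$. By \eqref{MM} and Lemma~\ref{exact},
\begin{equation*}
  [[\M_i,\M_j],\toint q(s,0)]=-2\,[Q,[\toint bh^2K_{ij},\toint q(s,0)]]=-\LL(h\,\sigma\cdot\tau_{ij}s) .
\end{equation*}
Let $\Phi_i(t)$ be the difference between the two sides of \eqref{Mq} for $\lambda=(0,t)$. By the Jacobi identity, the last formula says that $\Phi_i\tau_j=\Phi_j\tau_i$. For distinct $i$, $j$ and $k$, with no summation, it follows that
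\begin{equation*}
  \Phi_i=\Phi_j\tau_i\tau_j^T=\Phi_k\tau_j\tau_k^T\tau_i\tau_j^T=-\Phi_k\tau_i\tau_k^T=-\Phi_i .
\end{equation*}
Hence $\Phi_i=0$.

\emph{Proof of \eqref{qq}.} The terms involving $s$ contribute $fs^2+J_i(t\cdot\tau_is)$. The eight vectors $\tau_i^Tt$ are orthogonal, each of square $t^2$. So the terms quadratic in $t$ contribute
\begin{equation*}
  \tfrac14t^2\bigl(hJ_iJ_i+2hT_\chi+4h^{1/2}\p^2h^{1/2}\bigr) ,
\end{equation*}
from the contraction of $\chi$, of $J$, and of both. Now $4h^{1/2}\p^2h^{1/2}=(\phi'^2-2\phi'')h\equiv-\phi'^2h$, because $\p(\phi'h)=(\phi''-\phi'^2)h$. The result follows from \eqref{Gamma} and \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We separate the equation according to its degree in $(\eta,\lambda)$. In degrees $0$ and $1$, it has already been proved.

In degree $2$, the term $d\toint q(\lambda)$ cancels the first term of \eqref{Mq}. Since $(\tau_\eta\sigma)^2=-4h\,\eta^i\eta^jK_{ij}$, the remaining brackets of Lemma~\ref{brackets} sum to
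\begin{equation*}
  \half\Gamma(\lambda,\lambda)\cdot\toint J+\tfrac14\LL\bigl(h(\tau_\eta\sigma)^2-2h\,t\cdot\tau_\eta\sigma+ht^2\bigr) .
\end{equation*}
The second term is $\frac14\LL(h\varpi^2)$, which cancels $[Q,\B]$.

In degree $3$, it suffices to show that $D=d+\eta^i\M_i+\toint q(\lambda)$ annihilates $h\varpi^2$. The only double contraction is between $\eta^iA_i$ and $\eta^k\eta^lK_{kl}$. By \eqref{KK}, it is proportional to $\eta^i\eta^i=0$. So $D$ acts on $h\varpi^2$ by the Leibniz rule. With $\tau_J=J_i\tau_i$, we have
\begin{equation*}
  \M_i\sigma=-\half h\,\tau_J^T\tau_i\sigma,\qquad\bigl(\toint q(\lambda)\bigr)\sigma=s+\half h\,\tau_J^Tt ,
\end{equation*}
and therefore
\begin{equation*}
  D\sigma=s+\half h\,\tau_J^T\varpi,\qquad
  D\varpi=-\tau_\eta s+\tau_\eta D\sigma=\half h\,\tau_\eta\tau_J^T\varpi .
\end{equation*}
The components of $\varpi$ are even, so $D(\varpi^2)=h\,\eta^iJ_i\,\varpi^2$. As $Dh=-h^2\eta^iJ_i$, we conclude that $D(h\varpi^2)=0$.

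In degree $4$, we must show that $[\B,\B]=0$. The product $b(z)b(w)$ vanishes at $z=w$, so only the double contraction can contribute to the residue. By \eqref{KK}, it is proportional to $\eta^i\eta^j\eta^i\eta^j=0$.
\end{proof}

\section{The quantum superstring in flat space: global case}

Let $\PP\subset\Spin(10)$ be the stabilizer of the line $\C n$, and let $Y=\Spin(10)/\PP$ be the quadric of null lines. Let $\Sigma_{\mathrm{odd}}$ be $\Sigma$ regarded as a purely odd supermanifold, with coordinate $\theta_0$. A point $(g\PP,\theta_0)$ of $Y\times\Sigma_{\mathrm{odd}}$ specifies the gauge $\theta\in\theta_0+g\Sigma'$.

The group $\PP$ acts on $V$ by automorphisms: it acts on the fields $\ell\cdot J$ and $f^{1/2}s\cdot\chi$ through its action on $\ell\in\C^{10}$ and $s\in\Sigma'$, and fixes $b$ and $c$. It rescales $f$, so it fixes $T$ and $Q$. The tautological elements $J\in V\otimes\C^{10}$ and $\sigma\in V\otimes\Sigma'$ are invariant.

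For $x\in\mathfrak{so}(10)$, define a derivation $\M(x)$ of $V$, linear in $x$, as follows. On the Lie algebra $\mathfrak{p}$ of $\PP$, it is the derivative of the above action, and $\M(m_i)=\M_i$. We also set
\begin{equation*}
  \B(x,\lambda)=\half\toint b\,h\;n\cdot\Gamma(\lambda-x\sigma,\lambda-x\sigma) ,
\end{equation*}
where $x$ now has odd coefficients. By \eqref{Gamma}, this depends only on $x$ modulo $\mathfrak{p}$, and it equals $\B$ when $x=\eta^im_i$.

\begin{lemma}\label{equivariant}
The maps $\M$, $q$ and $\B$ are $\PP$-equivariant.
\end{lemma}
\begin{proof}
For $q$ and $\B$, this follows from their expressions in terms of $\Gamma$. It is also clear that $\M$ is equivariant for the Levi subgroup, since $A_i$ is a transverse vector with the same boost weight as $m_i$.

The nilradical of $\mathfrak{p}$ is spanned by elements $r_j$ which annihilate $f$ and $\chi$, with $r_jJ_k=\delta_{jk}f$ and $r_j\bar f=-J_j$. We have
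\begin{equation}\label{nilradical}
  [r_j,\M_i]=[r_j,m_i]-\toint K_{ij}+\half\delta_{ij}\toint\phi' .
\end{equation}
The first term acts only on $J$. It is the sum of $\delta_{ij}$ times the boost and the rotation $J_k\mapsto\delta_{ik}J_j-\delta_{jk}J_i$. The second term is the action of the same rotation on $\chi$. The third term acts as zero on $V$, since all contractions with $\phi'(z)$ are derivatives in $z$.
\end{proof}

Let $\mathcal{V}$ be the sheaf on $Y$ of holomorphic differential forms on $Y\times\Sigma_{\mathrm{odd}}$, polynomial in $d\theta_0$, with values in the bundle $\Spin(10)\times_\PP V$. It is a sheaf of vertex algebras, graded by the sum of the form degree and the ghost number. Its sections are the $\PP$-invariant horizontal $V$-valued forms on $\Spin(10)\times\Sigma_{\mathrm{odd}}$. Among its global sections are the ten components of $gJ$ and the sixteen components of the Green--Schwarz spinor $\theta=\theta_0+g\sigma$.

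The Lorentz group and the supersymmetries act on $\mathcal{V}$ through their action $(g,\theta_0)\mapsto(g'g,g'\theta_0+\eps)$ on the gauges. This action preserves the one-forms
\begin{equation*}
  \omega=g^{-1}dg,\qquad\lambda=-g^{-1}d\theta_0 .
\end{equation*}

\begin{theorem}\label{global}
The operator
\begin{equation*}
  \s=d+Q+\M(\omega)+\toint q(\lambda)+\B(\omega,\lambda)
\end{equation*}
is a derivation of $\mathcal{V}$ of degree $1$ and square zero, which commutes with the Lorentz group and the supersymmetries. The field $\s b$ is a Virasoro field of central charge $0$, and
\begin{equation*}
  (\s-u\toint b)^2=-u\,\p .
\end{equation*}
\end{theorem}
\begin{proof}
By Lemma~\ref{equivariant}, $\s$ commutes with $\PP$. Its commutator with contraction by $x\in\mathfrak{p}$ is the sum of the Lie derivative along $x$ and $\M(x)$, which vanishes on invariant forms. Hence $\s$ acts on $\mathcal{V}$. It commutes with the symmetries because $\omega$ and $\lambda$ are invariant.

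By homogeneity, it suffices to compute $\s^2$ along the local section $g=\exp(y^im_i)$. There $\omega=\eta^im_i$ with $\eta^i=dy^i$, and $d\lambda=-\omega\lambda$. So $\s=d+\QQ$. Since $\toint J$ acts as zero on $V$, Theorem~\ref{local} gives $\s^2=0$.

The only term of $\s$ containing $c$ is $Q$. Thus $\s b=Qb$ is the total stress tensor, of central charge $26-26$, and $[\s,\toint b]=\p$.
\end{proof}

It remains to describe the states. Let $k$ be a momentum with $k^+=n\cdot k\ne0$. Let $F_k$ be the tensor product of the Fock space of $J$ at momentum $k$, the Ramond Fock space of $\chi$, and the Fock space of the ghosts. After choosing a square root of $k^+$, we define powers of $f$ by the binomial series
\begin{equation*}
  f(z)^r=(k^+/z)^r\Bigl(1+\sum_{l\ne0}f_l\,z^{-l}/k^+\Bigr)^r .
\end{equation*}
The modes $f_l$ commute, and those with $l>0$ are locally nilpotent, so this is a field. The argument by polynomiality in the exponents shows that $F_k$ is a module over $V$. The half-integral powers of $z$ in $f^{1/2}$ and in $\chi$ cancel, which is why the Ramond sector appears.

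The two choices of square root give modules which are identified by the parity operator of the Ramond Fock space. The double cover of $\PP$ which acts on $\sqrt{k^+}$ acts on the Ramond Fock space through $\Spin(8)$, and its deck transformation acts by this same parity operator. Thus the modules $F_k$ form a $\PP$-equivariant bundle over the set $k^+\ne0$.

The elements $m_i$ act on local sections of this bundle, through their action on $k$ and on the modes of $J$. On $F_k$, the operator $\toint\phi'$ equals $-1$. To compensate for this in \eqref{nilradical}, we now set
\begin{equation*}
  \M(m_i)=m_i+\toint A_i+\half\,(e_i\cdot k)/k^+ .
\end{equation*}
The commutator of $r_j$ with the new term is $\half\delta_{ij}$, so Lemma~\ref{equivariant} continues to hold. The new term is produced by conjugation with $(k^+)^{1/2}$, so Theorem~\ref{local} continues to hold as well.

Fix $k\ne0$, and let $U_k\subset Y$ be the open set where $gn\cdot k\ne0$. The spaces $F_{g^{-1}k}$ form a bundle over $U_k$. As in the proof of Theorem~\ref{global}, $\s$ acts on holomorphic forms on $U_k\times\Sigma_{\mathrm{odd}}$ with values in this bundle, and now $\s^2=\half k\cdot\Gamma(d\theta_0,d\theta_0)$. Hence
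\begin{equation*}
  \s_k=\s-\half k\cdot\Gamma(\theta_0,d\theta_0)
\end{equation*}
has square zero. Its commutator with $b_0$ is $L_0$, the zero mode of the total stress tensor. Let $\mathcal{C}_k$ be the subcomplex annihilated by $b_0$ and $L_0$, graded so that the ghost ground state has degree $0$.

A Lorentz transformation $g'$ takes $\mathcal{C}_k$ isomorphically to $\mathcal{C}_{g'k}$. For an odd parameter $\eps$, the operator
\begin{equation*}
  \eps\cdot\frac{\p}{\p\theta_0}+\half k\cdot\Gamma(\eps,\theta_0)
\end{equation*}
commutes with $\s_k$, and the commutator of two such operators is $-k\cdot\Gamma(\eps,\eps')$. In this way, the super-Poincar\'e algebra acts on the complexes themselves.

Let $\mathcal{H}_k$ be the space of light-cone states of momentum $k$. This is the subspace of level $-\half k^2$ in the Fock space generated by the modes of $J_i$ and $\chi$ from the sixteen Ramond ground states.

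\begin{theorem}\label{spectrum}
For every $k\ne0$, we have
\begin{equation*}
  H^j(\mathcal{C}_k,\s_k)\cong
  \begin{cases}
    \mathcal{H}_k,&j=0,\\
    \mathcal{H}_k,&j=8\text{ and }k^2\ne0,\\
    0,&\text{otherwise.}
  \end{cases}
\end{equation*}
\end{theorem}
\begin{proof}
The constant term of $L_0$ receives $\half$ from the Ramond ground state, $\half$ from $\half\phi''$, and $-1$ from the ghosts. So $L_0$ is the sum of $\half k^2$ and the level, and the fibres of $\mathcal{C}_k$ are finite-dimensional.

We first compute the cohomology of $Q$ on a fibre, by the usual light-cone filtration. For $l\ne0$, give $f_l$ degree $1$ and $\bar f_l$ degree $-1$. The term $\phi''$ has nonnegative degree, so the part of $Q$ of lowest degree is
\begin{equation*}
  k^+\sum_{l\ne0}c_{-l}\bar f_l .
\end{equation*}
This is a Koszul differential. For $l>0$, it takes $f_{-l}$ and $b_{-l}$ to nonzero multiples of $c_{-l}$ and $\bar f_{-l}$. Its cohomology is the space of light-cone states, concentrated in degree $0$. The spectral sequence therefore degenerates, and $Q$ has the same cohomology.

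It follows that $Q$ has constant rank, and that its cohomology is a holomorphic vector bundle over $U_k$ with fibre $\mathcal{H}_k$. Now filter $\mathcal{C}_k$ by form degree. This filtration is finite in each total degree. The variety $U_k$ is affine, hence Stein, so the first page of the spectral sequence is the de Rham complex of $U_k\times\Sigma_{\mathrm{odd}}$ with values in this bundle, for the flat connection induced by $\s_k$. It occupies a single row. By the Poincar\'e lemma for supermanifolds and Cartan's Theorem B, the cohomology of $\mathcal{C}_k$ is that of $U_k$ with coefficients in the local system of flat sections.

We may identify $U_k$ with the set of null vectors $\ell$ such that $\ell\cdot k=1$. If $k^2=0$, this is an affine space $\C^8$. If $k^2\ne0$, it is a smooth affine quadric in a translate of $k^\perp$, homotopy equivalent to the sphere $S^8$. In both cases it is simply connected, so the local system is trivial, and the theorem follows.
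\end{proof}

The isomorphism in degree $0$ is given by evaluation at any one gauge with $\theta_0=0$. By the coefficient of $d\theta_0$ in the cocycle equation, it carries the supersymmetry generators above to the light-cone supercharges $\toint q$. The second copy of the massive states, in degree $8$, comes from the topology of the set of gauges, and lies outside the physical ghost number.

\end{document}
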